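\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newcommand\ket[1]{|#1\rangle}
\newcommand\av[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Win}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\title{\bf Phase Transition and Limit Shapes of Continuous-Time Quantum Walk on Group Association Schemes Via Fermionic Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The amplitudes of continuous-time quantum walk on a group association scheme are oscillating sums of characters. For the transposition graph of $S_n$ we determine on which strata these amplitudes concentrate, at all times. We give an exact formula for the mean number of $k$-cycles and prove a law of large numbers that is uniform in time. We then find all limit shapes of the cycle type, including that of the time-averaged distribution.

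At time $t=c/(2\sqrt n)$ the walk has a phase transition. The longest cycle has order $\log n$ for $c<1$, order $n^{3/8}$ for $c=1$ and order $\sqrt n$ for $c>1$. The fraction of points in long cycles grows from zero like $(c-1)^{5/2}$. As further examples we find the cycle densities and critical times for the graphs generated by $r$-cycles, and for the schemes of $G\wr S_n$ with $G$ any finite group.

{\bf PACS Index: 03.67.-a, 02.10.Ox}
\end{abstract}

\section{Introduction}
The random walk generated by transpositions is a basic example of a walk on a group. Berestycki and Durrett \cite{bd} showed that its distance from the identity has a phase transition after $n/2$ steps. Schramm \cite{sch} described the cycles of length of order $n$ that appear afterwards. The transition also occurs for other conjugacy classes \cite{ber}, and for transpositions the mean number of $k$-cycles can be computed from characters \cite{ak,bk}. It is natural to ask the same questions about the continuous-time quantum walk of Farhi and Gutmann \cite{fg}.

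Association schemes give the algebraic setting for these questions. Jafarizadeh and Salimi \cite{js} showed that the quantum walk on a scheme has a constant amplitude on each stratum. They expressed the amplitudes and average probabilities through the dual eigenvalues, which for a group scheme are given by characters. For distance regular graphs they evaluated these expressions with a spectral distribution, and they proposed extending that method to other schemes.

The scheme of $S_n$ shows the difficulty. It has one stratum for each partition of $n$, and each amplitude is an oscillating sum over all partitions. In Ref.~\cite{js}, and earlier in the work of Gerhardt and Watrous \cite{gw}, the sum is evaluated for the $n$-cycles, a stratum of probability at most $4^{n-1}/(n\cdot n!)$. For the graphs generated by $r$-cycles, Ref.~\cite{gw} finds the average probability of the same stratum. The central limit theorems of Kerov and Hora \cite{io,hora} concern times of order $1/n$, when the transposition walk has moved only boundedly many points. Recent work treats the mixing of a different model, the quantum stochastic walk \cite{hhms}. To our knowledge, the typical cycle type of the unitary walk at later times has not been determined.

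In the present paper we determine it at all times. Theorem 1 extends the $n$-cycle formula of Refs.~\cite{gw,js} to cycles of every length. Theorems 2 and 3 give the law of large numbers and all its limits. Theorems 4 and 5 describe the phase transition. Theorems 6 and 7 extend the transition to other graphs and other group schemes.

In place of the interacting Fock space of a distance regular graph we use the fermionic Fock space, following Okounkov \cite{ok}. The conjugated operators of section 3 are those used for Hurwitz numbers in Ref.~\cite{op}. We pass from random $n$ to fixed $n$ by a version of analytic depoissonization \cite{jsz,boo}. The physical picture is also known: a moving Fermi sea can fold over \cite{baw}, and a fold corresponds to bosons of very high frequency \cite{dm}. Our contribution is the exact solution for the cycle counts, the variance bound, and the limit theorems that follow from them.

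The paper is arranged as follows. Section 2 introduces the scheme and its Fock space. Section 3 contains the exact formula and the law of large numbers, section 4 the limit shapes, and section 5 the phase transition. Section 6 treats the further examples. After the conclusion, three appendices prove the lemmas on the variance, on depoissonization and on Bessel functions.

\section{Group association scheme, stratification and Fock space}
Throughout, $J_m$ is the Bessel function and $C$ is a constant that may change from line to line. Limits of random variables are in probability. We say that $L$ \emph{has order} $a_n$ if both $L/a_n$ and $a_n/L$ are tight.

\subsection{Stratification}
The strata of the scheme of $S_n$ are the conjugacy classes $C_\mu$, with unit vectors $\ket{\phi_\mu}=|C_\mu|^{-1/2}\sum_{\sigma\in C_\mu}\ket\sigma$. The walk starts at the identity $\ket{\phi_0}$. Let $A$ be the adjacency matrix of a conjugacy class, with eigenvalue $P_\lambda$ on the character $\chi_\lambda$ of degree $d_\lambda$. The amplitudes are \cite{gw,js}
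\begin{equation}\label{amp}
\langle\phi_\mu|e^{-itA}\ket{\phi_0}=\frac{\sqrt{|C_\mu|}}{n!}\sum_{\lambda\vdash n}d_\lambda\chi_\lambda(\mu)e^{-itP_\lambda}.
\end{equation}
For transpositions, $P_\lambda=\sum_{\square\in\lambda}\kappa(\square)$, where the content $\kappa(\square)$ of a box is its column minus its row. The walk is therefore $2\pi$-periodic, and the average probabilities are obtained by taking $t$ uniform in $[0,2\pi]$.

Measuring the walk gives a random permutation, whose law and expectation we denote by $\Prob$ and $\E$. Let $N_k$ be its number of $k$-cycles and $L$ the length of its longest cycle.

\subsection{Fock space}
The characteristic map \cite{mac} is an isometry from class functions to symmetric functions. It sends $\chi_\lambda/\sqrt{n!}$ to the Schur function $s_\lambda$, and $\ket{\phi_\mu}$ to the normalized power sum $p_\mu$. In particular $\ket{\phi_0}=p_1^n/\sqrt{n!}$. The commuting operators $\alpha_k=k\,\partial/\partial p_k$ satisfy
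\begin{equation}
[\alpha_k,\alpha_l^*]=k\delta_{kl},\qquad \alpha_k^*\alpha_k=kN_k .
\end{equation}
For the rest of this section we allow any evolution of the form
\begin{equation}
U_hs_\lambda=\exp\Big(-i\sum_{\square\in\lambda}h(\kappa(\square))\Big)s_\lambda,\qquad h:\mathbb Z\to\mathbb R .
\end{equation}
The transposition walk is the case $h(j)=tj$.

Let $e_x$, $x\in\mathbb Z+\frac12$, be an orthonormal basis. Put $Se_x=e_{x-1}$, and let $\Pi$ be the projection onto $x<0$. Define
\begin{equation}
V(\theta)=e^{\theta(S^{-1}-S)}=\sum_mJ_m(2\theta)S^{-m},\qquad Q=V\Pi V^{-1},
\end{equation}
and write $\Pi'=1-\Pi$, $Q'=1-Q$.

We use the following facts from Ref.~\cite[section 2 and appendix]{ok}. Identify $s_\lambda$ with the fermion state whose occupied sites are $\lambda_i-i+\frac12$, and let $\psi_x$ create a fermion at $x$. Then $\alpha_k=\sum_{x,y}(S^k)_{xy}\psi_x\psi_y^*$. In the state $e^{-\theta^2/2}e^{\theta p_1}$, Wick's theorem holds with contractions $\av{\psi_x\psi_y^*}=Q_{yx}$ and $\av{\psi_y^*\psi_x}=Q'_{yx}$.

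Moving a fermion from $x$ to $x-1$ removes a box of content $x-\frac12$. Hence
\begin{equation}\label{W}
U_h^*\alpha_kU_h=\sum_{x,y}(W^k)_{xy}\psi_x\psi_y^*,\qquad We_x=e^{-ih(x-1/2)}e_{x-1}.
\end{equation}
Differentiating $Q$ gives
\begin{equation}\label{Delta}
\Delta:=Q-\Pi=\int_0^\theta V(u)\big(\ket{e_{1/2}}\langle e_{-1/2}|+\ket{e_{-1/2}}\langle e_{1/2}|\big)V(-u)\,du .
\end{equation}
So $\Delta$ has trace norm at most $2|\theta|e^{4|\theta|}$ for every complex $\theta$.

Wick's theorem extends to products of the infinite sums (\ref{W}) and their adjoints by truncating the range of $x$. Indeed, in degree $n$ the truncations have norm $O(n+k)$ and are eventually exact. The resulting traces converge because $\Delta$ is trace class and $[W^k,\Pi]$ has finitely many nonzero entries.

\subsection{Random and fixed degree}
Let $\av{\cdot}_\theta$ and $\Var_\theta$ refer to the state $\Psi=e^{-\theta^2/2}U_he^{\theta p_1}$. For functions of the $N_k$, this amounts to taking $n$ Poisson with mean $\theta^2$. Put
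\begin{equation}
b_k=\av{\alpha_k}_\theta,\qquad w_k=\|(\alpha_k-b_k)\Psi\|^2,\qquad m_k(\theta)=\av{kN_k}_\theta=|b_k|^2+w_k .
\end{equation}
Writing $\|\cdot\|_2$ for the Hilbert--Schmidt norm, Wick's theorem gives
\begin{equation}\label{bw}
b_k=\tr(W^k\Delta),\qquad w_k=\|Q'W^kQ\|_2^2 .
\end{equation}
In the next two lemmas $I$ is a finite set of positive integers, $K=\max I$, and $Y=\sum_{k\in I}f(k)\,kN_k$ with $-1\le f\le1$. The constants are absolute, so they do not depend on $h$. The proofs are in appendices A and B.

\medskip\noindent\textbf{Lemma 1.} {\it For $\theta>0$,
\[
\Var_\theta Y\le C\Big(K+\min\Big\{\theta,\sum_{k\in I}w_k\Big\}\Big)\sum_{k\in I}m_k(\theta).
\]}

\noindent\textbf{Lemma 2.} {\it Let $n\ge2$ and $\Win=\{\theta:|\theta-\sqrt n|\le n^{1/6}\}$. In the state $U_h\ket{\phi_0}$ of degree $n$,
\[
\E\big(Y-\av Y_{\sqrt n}\big)^2\le C\Big(1+\sup_{\Win}\Var_\theta Y\Big).
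\]
If $f\ge0$, then also $\E Y\le C\big(n^{-1}+\sup_{\Win}\av Y_\theta\big)$.}

\medskip
Since $\sum_km_k=\theta^2$, the two lemmas imply
\begin{equation}\label{conc}
\E\big(Y-\av Y_{\sqrt n}\big)^2\le Cn^{3/2}\qquad\text{whenever }K\le22\sqrt n .
\end{equation}

\section{Continuous-time quantum walk on the transposition graph}
In sections 3--5, $A$ is the adjacency matrix of the transposition graph. Put
\[
s=2\sin(kt/2),\qquad x_k=4\theta|\sin(kt/2)| .
\]
Eq.~(\ref{W}) gives $W^k=e^{itk^2/2}S^kD$, where $De_x=e^{-iktx}e_x$. We have $DSD^{-1}=e^{ikt}S$. With $\omega=-ie^{-ikt/2}$, so that $e^{-ikt}-1=s\omega$, it follows that
\[
V^{-1}DVD^{-1}=e^{\theta s(\omega S^{-1}-\omega^{-1}S)}=\sum_mJ_m(2\theta s)\,\omega^mS^{-m}.
\]
Therefore
\begin{equation}\label{entries}
(V^{-1}W^kV)_{yx}=(-i)^me^{-ikt(x+y)/2}J_m(2\theta s),\qquad m=k+y-x .
\end{equation}
By Eq.~(\ref{bw}), $w_k$ is the sum of the squared moduli of these entries over $x<0<y$. By Eq.~(\ref{Delta}), $db_k/d\theta$ is the sum of the two entries with $y=-x=\pm\frac12$. That sum is
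\[
(-i)^{k-1}(J_{k-1}-J_{k+1})(2\theta s)=2(-i)^{k-1}J_k'(2\theta s),
\]
so $b_k=(-i)^{k-1}J_k(2\theta s)/s$. We have obtained
\begin{equation}\label{bessel}
|b_k|^2=\theta^2\Big(\frac{2J_k(x_k)}{x_k}\Big)^2=\frac{\theta^2}{k^2}\big(J_{k-1}(x_k)+J_{k+1}(x_k)\big)^2,\qquad
w_k=\sum_{l\ge1}l\,J_{k+l}(x_k)^2 .
\end{equation}
Here and below, quotients at $0$ are defined by continuity.

\medskip\noindent\textbf{Theorem 1.} {\it For all $n$, $k$ and $t$, with $s=2\sin(kt/2)$,
\begin{equation}\label{exact}
k\,\E N_k=\sum_{j=k}^n\frac{(-1)^{j-k}}{j!}\binom nj\left[\binom{2j}{j-k}s^{2j-2}-\binom{2j-2}{j-k-1}s^{2j}\right].
\end{equation}}

\noindent\emph{Proof.} Insert in Eq.~(\ref{bessel}) the classical series \cite{wat}
\[
J_m(2y)^2=\sum_{j\ge m}(-1)^{j-m}\binom{2j}{j-m}\frac{y^{2j}}{j!^2}.
\]
The sum $\sum_{l\ge1}l(-1)^{j-k-l}\binom{2j}{j-k-l}$ is the coefficient of $z^{j-k}$ in $z(1-z)^{2j-2}$. Hence $m_k(\theta)$ is the sum over $j\ge k$ of $(-1)^{j-k}\theta^{2j}/j!^2$ times the bracket in Eq.~(\ref{exact}). Finally, $\theta^{2j}$ is the Poisson average of $j!\binom nj$, and a sequence is determined by its Poisson averages. $\square$

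\medskip
For $k=n$ we recover the probability $(2\sin(nt/2))^{2n-2}/(n\cdot n!)$ of Refs.~\cite{gw,js}. For $n=3$ and $k=2$ we get $\E N_2=\frac13\sin^23t$, as expected on $K_{3,3}$.

\medskip\noindent\textbf{Theorem 2.} {\it There is an absolute constant $C$ such that, for all $n\ge2$, all $t$ and all $f:\mathbb N\to[-1,1]$,
\begin{equation}
\E\Big(\frac1n\sum_{k\ge1}f(k)\big(kN_k-m_k(\sqrt n)\big)\Big)^2\le\frac C{\sqrt n},
\end{equation}
where $m_k=|b_k|^2+w_k$ is given by Eq.~(\ref{bessel}).}

\medskip\noindent\emph{Proof.} Eq.~(\ref{conc}) covers $k\le22\sqrt n$. For larger $k$, the series above show that both $k\E N_k$ and $m_k(\sqrt n)$ are at most
\[
\sum_{j\ge k}\frac{(16n)^j}{j!^2}\le\sum_{j\ge k}4^{-j}.
\]
The variable $T=\sum_{k>22\sqrt n}kN_k$ satisfies $\E T^2\le n\E T$. So these $k$ contribute an amount exponentially small in $\sqrt n$. $\square$

\section{Limit shapes and average probabilities}
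Call a sequence of times $t_n$ \emph{resonant of type $(q,c)$} if, for some integer $a$ coprime to $q\ge1$,
\begin{equation}
t_n\equiv\frac{2\pi a}q+\frac{c_n}{2\sqrt n}\pmod{2\pi},\qquad c_n\to c\in\mathbb R .
\end{equation}
Call it \emph{nonresonant} if $\sqrt n\,|\sin(jt_n/2)|\to\infty$ for every integer $j\ge1$. A sequence that fails this condition for some $j$ comes infinitely often within $O(n^{-1/2})$ of a multiple of $2\pi/j$, and so has a resonant subsequence. The next theorem therefore lists all possible limits.

Define
\begin{equation}
\rho_k(c)=\Big(\frac{2J_k(kc)}{kc}\Big)^2,\qquad F(z,y)=\frac1\pi\int_0^\pi(z\cos\varphi-y)_+\,d\varphi ,
\end{equation}
and, for $y\ge0$,
\begin{equation}
g_{q,c}(y)=\frac1q\sum_{r=0}^{q-1}F\Big(4\Big|\sin\Big(\frac{\pi r}q+\frac{cy}4\Big)\Big|,y\Big),\qquad
g_\infty(y)=\frac1\pi\int_0^\pi F(4\sin\varphi,y)\,d\varphi .
\end{equation}
We record the cycle type by the random probability measure
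\[
\nu_n=\sum_k\frac{kN_k}{n}\,\delta_{k/\sqrt n}.
\]

\noindent\textbf{Theorem 3.} {\it (i) At resonant times of type $(q,c)$, and for fixed $k$, the fraction $kN_k/n$ tends to $\rho_k(c)$ if $q\mid k$ and to $0$ otherwise. Moreover, weakly,
\begin{equation}\label{shape}
\nu_n\to\Big(\sum_{q\mid k}\rho_k(c)\Big)\delta_0+g_{q,c}(y)\,dy .
\end{equation}
(ii) At nonresonant times, and also under the time-averaged distribution, $\nu_n\to g_\infty(y)\,dy$.}

\medskip\noindent\emph{Proof.} Let $f$ be bounded and continuous, and take $\theta=\sqrt n$. By Theorem 2 and its proof, it suffices to find the limit of
\[
\frac1n\sum_{k\le22\sqrt n}f(k/\sqrt n)\,(|b_k|^2+w_k).
\]
First fix $k$. In case (i) with $q\mid k$ we have $x_k\to k|c|$, so $|b_k|^2/n\to\rho_k(c)$. In all other cases $x_k\to\infty$, so $|b_k|^2/n\to0$. Eq.~(\ref{bessel}) gives $|b_k|^2/n\le4/k^2$. By dominated convergence, the terms $|b_k|^2$ produce exactly the stated atom at $0$.

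The numbers $J_m(x)^2$, $m\in\mathbb Z$, form a probability distribution with characteristic function $J_0(2x\sin(\xi/2))$ \cite{wat} and variance $x^2/2$. If $x/\sqrt n\to z$, then $m/\sqrt n$ tends in law to $z\cos\varphi$, with $\varphi$ uniform, and has bounded second moment. Since $w_k$ is the mean of $(m-k)_+$, compactness gives
\begin{equation}\label{wF}
w_k/\sqrt n=F\big(4|\sin(kt/2)|,k/\sqrt n\big)+o(1)
\end{equation}
uniformly in $t$ and in $k\le22\sqrt n$. In particular $w_k=o(n)$, which proves the claim for fixed $k$.

In case (i), split the sum of the $w_k$ according to $r=ak\bmod q$. This gives $q$ Riemann sums, whose total tends to $\int fg_{q,c}$.

In case (ii), for $j\ne0$ the sum of $e^{ijkt_n}$ over any interval of $k$ has modulus at most $1/|\sin(jt_n/2)|=o(\sqrt n)$. By Weyl's criterion the pairs $(k/\sqrt n,\,kt_n\bmod2\pi)$ are equidistributed, so the limit is $\int fg_\infty$. Almost every fixed $t$ is nonresonant, and the time average follows by bounded convergence. $\square$

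\medskip
The distance from the identity is $n-\sum_kN_k$, and $\sum_{k>R}N_k\le n/R$. Hence the distance divided by $n$ tends to $1-\sum_{q\mid k}\rho_k(c)/k$ in case (i), and to $1$ in case (ii).

\section{Phase transition and the longest cycle}
At time $t=c/(2\sqrt n)$ the limiting fraction of points outside bounded cycles is
\[
\vartheta(c)=1-\sum_{k\ge1}\rho_k(c).
\]
By Theorem 3, these points lie in cycles of length of order $\sqrt n$.

\medskip\noindent\textbf{Theorem 4.} {\it We have $\vartheta(c)=0$ for $0\le c\le1$ and $\vartheta(c)>0$ for $c>1$. As $\delta\downarrow0$,
\begin{equation}
\vartheta(1+\delta)\sim\frac{64\sqrt2}{5\pi}\,\delta^{5/2}.
\end{equation}}

\noindent\emph{Proof.} The limit (\ref{shape}) has total mass $1$. Hence $\vartheta(c)=\int_0^\infty F(z,y)\,dy$ with $z=4|\sin(cy/4)|$. The integrand is positive exactly when $z>y$, and this happens for some $y>0$ exactly when $c>1$.

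Let $c=1+\delta$. On the support of the integrand, $y^2=O(\delta)$ and $z/y-1=\delta-y^2/96+O(\delta^2)$. Expanding the cosine gives $F(z,y)\sim\frac{2\sqrt2}{3\pi}\,y\,(z/y-1)^{3/2}$ as $z/y\downarrow1$. Finally,
\[
\int_0^\infty y\,(\delta-y^2/96)_+^{3/2}\,dy=\frac{96}5\,\delta^{5/2}.\qquad\square
\]

The identity $\sum_k\rho_k(c)=1$ for $c\le1$ is a classical Kapteyn series \cite[chapter 17]{wat}. Theorem 4 shows that its failure for $c>1$ measures the mass of the long cycles.

To find the longest cycle we need the following bounds, proved in appendix C. For $0<z<1$ put $\eta(z)=\operatorname{arccosh}(1/z)-\sqrt{1-z^2}>0$.

\medskip\noindent\textbf{Lemma 3.} {\it (a) If $x_k\le zk$ with $0<z<1$, then $w_k\le Ce^{-2k\eta(z)}$ and $|b_k|^2\le C\theta^2e^{-2k\eta(z)}$, where $C$ depends only on $z$.

(b) If $x_k\le k+ak^{1/3}$ with $-k^{2/3}/2\le a\le a_0$, then $w_k\le Ce^{2a}$ and $|b_k|^2\le C\theta^2k^{-8/3}e^{2a}$, where $C$ depends only on $a_0$.}

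\medskip\noindent\textbf{Theorem 5.} {\it At time $t=c_n/(2\sqrt n)$ the following hold.

(i) If $c_n\to c\in(0,1)$, then $L/\log n\to1/(2\eta(c))$.

(ii) If $c_n=1+O(n^{-1/4})$, then $L$ has order $n^{3/8}$.

(iii) If $c_n\to c>1$, then $L$ has order $\sqrt n$.

\noindent At resonant times with $c_n=c$, we have $L/\sqrt n\to y_*:=\sup(\{0\}\cup\{y:g_{q,c}(y)>0\})$. At nonresonant times, and under the time-averaged distribution, $L/\sqrt n\to4$.}

\medskip\noindent\emph{Proof.} All estimates below are uniform in $\theta\in\Win$. Lemma 2 with $f(k)=1/k$ gives
\begin{equation}\label{upper}
\Prob(\text{some cycle length lies in }I)\le C\Big(\frac1n+\sup_\Win\sum_{k\in I}\frac{m_k}k\Big).
\end{equation}
Put $M(\theta)=\sum_{k\in I}m_k(\theta)$. If the $w_k$, $k\in I$, are bounded, then Lemmas 1 and 2 and Chebyshev's inequality give
\begin{equation}\label{lower}
\Prob(\text{no cycle length lies in }I)\le C\,\frac{1+K\sup_\Win M}{M(\sqrt n)^2}.
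\end{equation}

(i) For any $z\in(c,1)$ and large $n$, we have $x_k\le2\theta tk\le zk$ for all $k$. Take $z$ close to $c$. Then Lemma 3(a) and Eq.~(\ref{upper}) exclude cycles longer than $(1+\epsilon)\log n/(2\eta(c))$.

Next take $k=\lfloor(1-\epsilon)\log n/(2\eta(c))\rfloor$, so that $x_k/k\to c$. Debye's formula \cite[10.19]{dlmf} gives $k^{-1}\log J_k(kz)\to-\eta(z)$ locally uniformly on $(0,1)$. Hence $m_k=n^{\epsilon+o(1)}$, while $w_k$ is bounded. For $I=\{k\}$ the right side of Eq.~(\ref{lower}) tends to $0$.

(ii) Here $2\theta t=1+O(n^{-1/4})$. We use $|\sin u|\le u\max(1-u^2/8,\,1/2)$ for $u\ge0$. For $k>\sqrt n$ and large $n$ it gives $x_k\le\frac{199}{200}k$, so Lemma 3(a) excludes these lengths. For $k\le\sqrt n$ put $y=kn^{-3/8}$. Then, for some constant $\Lambda$,
\[
x_k\le k+a(y)k^{1/3},\qquad a(y)=\Lambda y^{2/3}-y^{8/3}/200 .
\]
For $R\ge1$, Lemma 3(b) and Eq.~(\ref{upper}) give
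\[
\Prob(L\ge Rn^{3/8})\le C\int_R^\infty e^{2a(y)}\frac{dy}y+o(1).
\]
The integral tends to $0$ as $R\to\infty$.

For the lower bound let $I$ consist of the integers in $[K/2,K]$, where $K=\lfloor\epsilon n^{3/8}\rfloor$. On $I$ we have $|x_k-k|\le C\epsilon^{2/3}k^{1/3}$, so $w_k$ is bounded. Locally uniformly in $a$ one has \cite[10.19]{dlmf}
\[
k^{1/3}J_k(k+ak^{1/3})\to2^{1/3}\mathrm{Ai}(-2^{1/3}a),
\]
and $\mathrm{Ai}(0)>0$. So for small $\epsilon$ and large $n$, $M$ lies between two positive multiples of $nK^{-5/3}$, with constants independent of $\epsilon$. The right side of Eq.~(\ref{lower}) is then at most $CK^{8/3}/n\le C\epsilon^{8/3}$.

We turn to the remaining statements. Since always $x_k\le4\theta$, Lemma 3(a) and Eq.~(\ref{upper}) show that $\Prob(L>(4+\epsilon)\sqrt n)\to0$ uniformly in $t$. Theorem 3 supplies cycles near every $y$ at which the limiting density is positive. This proves (iii) and the lower bound $y_*$. It also proves the limit $4$, because $g_\infty>0$ on $[0,4)$.

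It remains to exclude $k\ge(y_*+\epsilon)\sqrt n$ when $c_n=c$. Put $z_r(y)=4|\sin(\pi r/q+cy/4)|$. For $y\ge y_*+\epsilon$ we have $z_r(y)\le y$ for every $r$. Equality holds at only finitely many points, because $z_r^2-y^2$ is analytic and is negative for $y>4$. Also
\[
x_k\le\sqrt n\,\max_rz_r(k/\sqrt n)+4n^{1/6}.
\]
The $k$ for which $k/\sqrt n$ is at distance more than $\delta$ from those points contribute $o(1)$ to Eq.~(\ref{upper}), by Lemma 3(a). For the other $k$, Lemma 3(b) with $a=4\epsilon^{-1/3}$ shows that $m_k$ is bounded. They therefore contribute $O(\delta)$. Let $\delta\to0$. $\square$

\section{Examples}
\subsection{Graphs generated by $r$-cycles}
Fix $r\ge2$ and let $A$ be the adjacency matrix of the class of $r$-cycles. Let $H$ be the polynomial with $H(2\cos\varphi)=\sin r\varphi/\sin\varphi$.

\medskip\noindent\textbf{Theorem 6.} {\it Fix $\tau\ge0$ and $k$. At time $t=\tau n^{-(r-1)/2}$ we have $kN_k/n\to|\beta_k|^2$, where
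\begin{equation}
\beta_k=\frac1{\pi k}\int_{-2}^2e^{-ik\tau H(y)}\sin\big(k\arccos(y/2)\big)\,dy .
\end{equation}
The sum $\sum_k|\beta_k|^2$ equals $1$ for $\tau\le\tau_r$ and is less than $1$ for $\tau>\tau_r$, where
\begin{equation}
\frac1{\tau_r}=\max_\varphi\Big|\frac d{d\varphi}\frac{\sin r\varphi}{\sin\varphi}\Big| .
\end{equation}
For example, $\tau_2=1/2$ and $\tau_3=1/4$.}

\medskip\noindent\emph{Proof.} We first reduce to evolutions of the form $U_h$. Frobenius' formula \cite{io}, written in terms of contents, gives the eigenvalue as a coefficient in an expansion at $z=\infty$:
\[
P_\lambda=-\frac1{r^2}[z^{-1}]\;z(z-1)\cdots(z-r+1)\prod_{\square\in\lambda}\Big(1-\frac r{(z-\kappa(\square))(z-\kappa(\square)-r+1)}\Big).
\]
Put $u_j=n^{-1}\sum_\square(\kappa(\square)/\sqrt n)^j$ and $z=\sqrt n\,\zeta$. Then $P_\lambda=n^{(r+1)/2}\Phi(u;n^{-1/2})$, where $\Phi$ is a fixed polynomial in $u_0,\dots,u_{r-1}$ and $n^{-1/2}$, with
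\[
\Phi(u;0)=-\frac1{r^2}[\zeta^{-1}]\;\zeta^r\exp\Big(-r\sum_{j\ge0}(j+1)u_j\zeta^{-j-2}\Big).
\]
Give $\lambda$ the Plancherel law $d_\lambda^2/n!$. By Kerov's central limit theorem \cite{io}, the variables $\xi_j=\sqrt n(u_j-\bar u_j)$ are tight, where the constants $\bar u_j$ are given by
\[
\sum_{j\ge0}(j+1)\bar u_j\zeta^{-j-2}=\sum_{m\ge1}\binom{2m}m\frac{\zeta^{-2m}}{2m}=\log\frac\zeta v,\qquad\zeta=v+v^{-1},\quad|v|>1 .
\]
The polynomial part of $v^r$ is $2T_r(\zeta/2)$, where $T_r$ is the Chebyshev polynomial. Therefore
\[
\sum_jy^j\frac{\partial\Phi}{\partial u_j}(\bar u;0)=\frac1r[\zeta^{-1}]\frac{v^r}{(\zeta-y)^2}=\frac2r\frac d{dy}T_r(y/2)=H(y).
\]
Taylor's formula now gives
\begin{equation}
tP_\lambda=\tau n\Phi=\mathrm{const}_n+\tau\sum_\square H(\kappa(\square)/\sqrt n)+R(\xi)+o(1)
\end{equation}
in probability, where $R$ is a fixed polynomial of degree at most two.

By Eq.~(\ref{amp}), changing the factors $e^{-itP_\lambda}$ changes the state by a vector whose norm is the Plancherel $L^2$ norm of the change. By tightness and Fej\'er's theorem, $e^{-iR(\xi)}$ is within $\epsilon$ in this norm of a fixed trigonometric polynomial in $\xi$. So, up to an error $\epsilon+o(1)$, the state is a combination of a fixed number of states $U_h\ket{\phi_0}$ with bounded coefficients. In each of them
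\[
h(j)=\tau H(j/\sqrt n)+n^{-1/2}p(j/\sqrt n)
\]
for a fixed real polynomial $p$. An event whose probability tends to $0$ in each of these states has probability at most $\epsilon^2+o(1)$ for the walk. Since $\epsilon$ is arbitrary, it suffices to treat one such $h$.

Take $\theta=\sqrt n$. By Eq.~(\ref{Gamma}) of appendix A, $w_k=O(\sqrt n)$. By Eq.~(\ref{bw}),
\[
b_k=\sum_xQ_{x,x-k}\exp\Big(-i\sum_{j=0}^{k-1}h(x-j-\tfrac12)\Big).
\]
The matrix $Q$ is the discrete Bessel kernel. If $x/\sqrt n\to y\in(-2,2)$, then $Q_{x,x-k}\to\sin(k\arccos(y/2))/(\pi k)$ \cite[section 3]{boo}. For all $x$,
\[
|Q_{x,x-k}|^2\le\min(\|Qe_x\|^2,\|Q'e_x\|^2)\le\sum_{m>|x|}J_m(2\theta)^2\le1 .
\]
By Eq.~(\ref{contour}) of appendix C, this is exponentially small in $|x|$ when $|x|>(2+\epsilon)\sqrt n$. Hence $b_k/\sqrt n\to\beta_k$, and Eq.~(\ref{conc}) proves the first statement.

For $y\in(-2,2)$ let $\Omega_y$ be the arc of $\mathbb R/2\pi\mathbb Z$ with centre $\tau H(y)$ and half-length $\arccos(y/2)$. Let $\ell(\phi)$ be the measure of the set $B_\phi=\{y:\phi\in\Omega_y\}$. The function $\ell$ has mean $2$, and its $k$-th Fourier coefficient is $\beta_k$. Parseval's identity gives
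\[
4+2\sum_{k\ge1}|\beta_k|^2=\int\ell(\phi)^2\frac{d\phi}{2\pi}\le\int\!\!\int_{B_\phi}2(y+2)\,dy\,\frac{d\phi}{2\pi}=\frac2\pi\int_{-2}^2(y+2)\arccos\frac y2\,dy=6 .
\]
The inequality holds because, among sets of measure $\ell$, the inner integral is smallest on $(-2,-2+\ell)$, where it equals $\ell^2$. Equality means that almost every $B_\phi$ is such an interval, up to a null set. By continuity, this means that $\Omega_{y'}\subset\Omega_y$ whenever $y<y'$. With $y=2\cos\varphi$, the arcs are nested exactly when $|\frac d{d\varphi}\tau H(2\cos\varphi)|\le1$ for all $\varphi$. $\square$

\subsection{Wreath products $G\wr S_n$}
Fix a finite group $G$. In the scheme of $G\wr S_n$, let $A$ be the adjacency matrix of the conjugacy class of the transposition $(1\,2)$. Now $N_k$ and $L$ refer to the image in $S_n$ of the measured element.

\medskip\noindent\textbf{Theorem 7.} {\it At time $t=c/(2\sqrt{|G|n})$, with $c>0$, we have $kN_k/n\to\rho_k(c)$ for each $k$. The order of $L$ is $\log n$ for $c<1$, $n^{3/8}$ for $c=1$ and $\sqrt n$ for $c>1$.}

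\medskip\noindent\emph{Proof.} We use the characteristic map of $G\wr S_n$ \cite[chapter I, appendix B]{mac}. It is an isometry onto the degree $n$ part of a tensor product of rings of symmetric functions, one for each irreducible character $\chi$ of $G$. The normalized irreducible characters become the products $\bigotimes_\chi s_{\lambda^\chi}$. With $n_\chi=|\lambda^\chi|$, their degrees are $n!\prod_\chi\chi(1)^{n_\chi}d_{\lambda^\chi}/n_\chi!$. The class functions supported over the cycle type $\mu$ become the span of the products $\bigotimes_\chi p_{\mu^\chi}$ with $\bigcup_\chi\mu^\chi=\mu$.

The matrix $A$ is the sum of the Jucys--Murphy elements of $G\wr S_n$. Its eigenvalues are therefore \cite{ms}
\[
\sum_\chi\frac{|G|}{\chi(1)}\sum_{\square\in\lambda^\chi}\kappa(\square).
\]
By the degree formula, the initial state is
\[
\sum_{(n_\chi)}\Big(n!\prod_\chi\frac{(\chi(1)^2/|G|)^{n_\chi}}{n_\chi!}\Big)^{1/2}\bigotimes_\chi\frac{p_1^{n_\chi}}{\sqrt{n_\chi!}} .
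\]
Both $A$ and the projections onto cycle types preserve $(n_\chi)$. So the cycle type can be sampled in three steps. Choose $(n_\chi)$ multinomially with weights $\chi(1)^2/|G|$. Run independent transposition walks on the groups $S_{n_\chi}$ for times $|G|t/\chi(1)$. Take the union of their cycle types.

These times equal $c_\chi/(2\sqrt{n_\chi})$, where $c_\chi=c+O(n^{-1/2})$ in probability. Theorems 3 and 5, applied to each factor, finish the proof. $\square$

\section{Conclusion}
The fermionic Fock space plays the same role for the scheme of $S_n$ as the spectral distribution plays for distance regular graphs. It replaces the character sums (\ref{amp}) by the Bessel expressions (\ref{bessel}), which describe the typical stratum uniformly in time. The resulting phase transition has the scales $\log n$, $n^{3/8}$ and $\sqrt n$. Cycles whose length is a bounded multiple of $q$ reappear near the times $2\pi a/q$, and the time-averaged walk has the limit shape $g_\infty$. We have not found the limit law of $L/n^{3/8}$ at the critical time, nor treated generating classes with several nontrivial cycles.

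\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\roman{equation}}
\emph{Proof of Lemma 1.} Put $\gamma_k=\alpha_k-b_k$. All indices run over $I$. Let $\Gamma$ be the operator norm of the Gram matrix $\av{\gamma_k^*\gamma_l}$ of the vectors $\gamma_k\Psi$. We claim that
\begin{equation}\label{Gamma}
\Gamma\le\sum_kw_k,\qquad\Gamma\le C(1+\theta).
\end{equation}
The first bound is the trace. For the second, take a unit vector $(a_k)$ and put $B=\sum a_kW^k$. Wick's theorem gives $\|\sum a_k\gamma_k\Psi\|=\|Q'BQ\|_2$. Since $B$ lowers the index, $\Pi'B\Pi=0$, and so $B=\Pi B+\Pi'B\Pi'$. Therefore
\[
\|Q'BQ\|_2\le\|Q'\Pi B\|_2+\|B\Pi'Q\|_2 .
\]
For every $x$ we have $\|Be_x\|=\|B^*e_x\|=1$. For $x>0$ we also have
\[
\|Qe_x\|^2=\|Q'e_{-x}\|^2=\sum_{m>x}J_m(2\theta)^2 .
\]
Split $\Pi$ and $\Pi'$ at $|x|=R=\lceil6\theta\rceil$. Each of the two norms is then at most $\sqrt R+\sum_{x>R}\|Qe_x\|$. The last sum is bounded, because $|J_m(2\theta)|\le\theta^m/m!\le2^{-m}$ for $m>R$. This proves Eq.~(\ref{Gamma}).

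By the commutation relations, the Gram matrix of the vectors $\gamma_k^*\Psi$ has norm at most $K+\Gamma$. Now write $Y=\mathrm{const}+T+Z$, where
\[
T=\sum f(k)(\bar b_k\gamma_k+b_k\gamma_k^*),\qquad Z=\sum f(k)\gamma_k^*\gamma_k .
\]
The two Gram bounds give $\Var_\theta T\le4(K+\Gamma)\sum|b_k|^2$. For $Z$ we have
\[
\av{Z^2}=\sum_kf(k)^2kw_k+\sum_{k,l}f(k)f(l)\av{\gamma_l^*\gamma_k^*\gamma_k\gamma_l}.
\]
By Wick's theorem,
\begin{equation}
\av{\gamma_l^*\gamma_k^*\gamma_k\gamma_l}=w_kw_l+|\av{\gamma_k^*\gamma_l}|^2+|\av{\gamma_k\gamma_l}|^2+\varepsilon_{kl}.
\end{equation}
Here $\varepsilon_{kl}$ is a signed sum of six traces, one for each cyclic order of the four matrices $W^{-l},W^{-k},W^k,W^l$. In such a trace, two consecutive matrices are separated by $Q'$ if they occur in the listed order, and by $Q$ otherwise.

Hence every trace contains both $QW^{-l}Q'$ and $Q'W^lQ$. Each of these has Hilbert--Schmidt norm $\sqrt{w_l}$, and the remaining factors are contractions. Thus $|\varepsilon_{kl}|\le6w_l$. The Gram bounds also give
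\[
\sum_k|\av{\gamma_k^*\gamma_l}|^2\le\Gamma w_l,\qquad\sum_k|\av{\gamma_k\gamma_l}|^2\le(K+\Gamma)w_l .
\]
The terms $w_kw_l$ cancel against $\av Z^2$. Since $|I|\le K$, we get $\Var_\theta Z\le8(K+\Gamma)\sum w_k$. Therefore $\Var_\theta Y\le16(K+\Gamma)\sum m_k$, and Eq.~(\ref{Gamma}) finishes the proof. $\square$

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B-\roman{equation}}
\emph{Proof of Lemma 2.} Let $g(\theta)=e^{-\theta^2}\sum_ja_j\theta^{2j}/j!$ be entire and $O(e^{17|\theta|})$, with any implied constant. We first show that
\begin{equation}\label{depo}
|a_n|\le CM,\qquad M=\sup_{x\in\mathbb R}\frac{|g(\sqrt n+x)|}{(1+|x|)^{12}},
\end{equation}
with $C$ absolute. Apply the Phragm\'en--Lindel\"of theorem to $g(\sqrt n+z)/(z\pm i)^{12}$ in the upper and lower half-planes respectively. It gives
\[
|g(\sqrt n+z)|\le CM(1+|z|)^{12}e^{17|z|}\qquad(z\in\mathbb C).
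\]
Cauchy's formula on the circle $|\theta^2|=n$ gives
\[
|a_n|\le\frac{n!\,e^n}{2\pi n^n}\int_{-\pi}^\pi e^{-n(1-\cos\varphi)}\,|g(\sqrt n\,e^{i\varphi/2})|\,d\varphi .
\]
We have $n!\,e^n/n^n\le e\sqrt n$, $\;1-\cos\varphi\ge2\varphi^2/\pi^2$ and $|\sqrt ne^{i\varphi/2}-\sqrt n|\le\sqrt n|\varphi|/2$. The substitution $u=\sqrt n\varphi$ now proves Eq.~(\ref{depo}).

By Wick's theorem, $\av Y_\theta$ and $\av{Y^2}_\theta$ are finite sums of products of traces, of total degree at most four in $\Delta$. By the bound after Eq.~(\ref{Delta}), they are entire and $O(e^{17|\theta|})$. Also $|Y|$ is at most the degree $\mathcal N=\sum_kkN_k$, which is Poisson with mean $\theta^2$. Write $x=\theta-\sqrt n$, and note that $n\le|x|^6$ outside $\Win$.

For the first claim take $g(\theta)=\av{(Y-\av Y_{\sqrt n})^2}_\theta$, and put $v=\sup_\Win\Var_\theta Y$. On $\Win$,
\[
\Big|\frac d{d\theta}\av Y_\theta\Big|=\frac2\theta\,|\mathrm{Cov}_\theta(Y,\mathcal N)|\le2\sqrt v ,
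\]
so $g\le v(1+4x^2)$ there. Outside $\Win$ we have $g\le2(\theta^4+\theta^2+n^2)\le C(1+|x|)^{12}$. Hence $M\le C(1+v)$.

For the second claim take $g(\theta)=\av Y_\theta$. Outside $\Win$ we have $0\le g\le\theta^2\le C(1+|x|)^{12}/n$. Hence $M\le\sup_\Win g+C/n$. $\square$

\section*{Appendix C}
\setcounter{equation}{0}
\renewcommand{\theequation}{C-\roman{equation}}
\emph{Proof of Lemma 3.} Integrate the generating function $e^{x(\zeta-1/\zeta)/2}$ over the circle $|\zeta|=e^u$, where $u>0$. For $0\le x\le X$ this gives
\begin{equation}\label{contour}
|J_m(x)|\le\frac{e^{-mu}}\pi\int_0^\pi e^{X\sinh u\cos\varphi}\,d\varphi\le\min\{1,(Xu)^{-1/2}\}\,e^{X\sinh u-mu}.
\end{equation}
The first step uses that the integral increases with $X$. The second uses $1-\cos\varphi\ge2\varphi^2/\pi^2$.

For (a), take $X=zk$ and $\cosh u=1/z$. Then
\[
|J_{k+l}(x_k)|\le e^{-k\eta(z)-lu}.
\]
For (b), take $X=k+ak^{1/3}\ge k/2$ and $u=k^{-1/3}$. Since $\sinh u\le u+u^3$ for $u\le1$,
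\[
|J_{k+l}(x_k)|\le Ck^{-1/3}\exp(a-lk^{-1/3}).
\]
Insert these bounds, for $l\ge-1$, in Eq.~(\ref{bessel}). In case (b) use $\sum_{l\ge1}l\exp(-2lk^{-1/3})\le Ck^{2/3}$. $\square$

\end{document}
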